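\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{mathpazo}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\KneserP}{\textsc{Kneser}}
\newcommand{\SchrijverP}{\textsc{Schrijver}}
\newcommand{\Agree}{\textsc{Agreeable-Set}}
\newcommand{\PPA}{\mathsf{PPA}}

\begin{document}

\title{{\bf A Simple Deterministic Fixed-Parameter Algorithm\\ for the Kneser Problem}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $n \geq 2k$, the Kneser graph $K(n,k)$ has a vertex for each $k$-subset of $\{1,\ldots,n\}$ and an edge for each pair of disjoint sets. By a theorem of Lov\'asz, every coloring of its vertices with $n-2k+1$ colors has a monochromatic edge, and the $\KneserP$ problem asks to locate one by querying the coloring. Haviv (ICALP 2022) solved this problem with a randomized algorithm in time $n^{O(1)} \cdot k^{O(k)}$. We give a short proof of his theorem, with an algorithm that is moreover deterministic. The algorithm shrinks the ground set by querying arithmetic progressions, and its analysis needs only Lov\'asz's theorem and the pigeonhole principle. The argument extends to Schrijver graphs.
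\end{abstract}

\section{Introduction}

For positive integers $n \geq 2k$, the Kneser graph $K(n,k)$ is the disjointness graph of the $k$-subsets of $[n]=\{1,\ldots,n\}$. Settling a conjecture of Kneser~\cite{Kneser55}, Lov\'asz~\cite{Lovasz78} showed by topological means that its chromatic number is $n-2k+2$. Thus, whenever these sets are colored with $n-2k+1$ colors, two disjoint sets receive the same color.

The $\KneserP$ problem is the task of finding two such sets. Deng, Feng, and Kulkarni~\cite{DFK17} raised the question of its complexity. Its analogue for Schrijver's subgraph of $K(n,k)$~\cite{Schrijver78}, called the $\SchrijverP$ problem, is $\PPA$-complete when the coloring is given by a circuit~\cite{HavivCycles}. The $\KneserP$ problem also arises in resource allocation, as the $\Agree$ problem of Manurangsi and Suksompong~\cite{MS19} reduces to it.

Reading the entire coloring takes $\binom{n}{k}$ queries. Haviv~\cite{HavivKneser} showed that the exponent of $n$ need not depend on $k$: there is a randomized algorithm that runs in time $n^{O(1)} \cdot k^{O(k)}$ and succeeds with probability $1-2^{-\Omega(n)}$. It uses random samples to discard one element and one color at a time. The analysis distinguishes between large color classes that have a popular element and those that do not. The former are detected by means of a concentration bound. The latter are shown to span many edges, using the Hilton--Milner theorem~\cite{HM67} and an argument of Frankl and Kupavskii~\cite{FK20}. If a discarded color reappears, the algorithm returns to an earlier ground set and samples again. Haviv later extended the result to the $\SchrijverP$ problem~\cite{HavivSchrijver,HavivJournal}. That proof keeps the sampling and the case analysis, and replaces the Hilton--Milner theorem by estimates for stable sets based on work of Istrate, Bonchi\c{s}, and Cr\u{a}ciun~\cite{IBC21}.

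\subsection{Our Contribution}

We give a simpler proof of the main theorem of~\cite{HavivKneser}, in the following stronger form.

\begin{theorem}\label{thm:main}
Given $n \geq 2k$ and oracle access to a coloring $c : \binom{[n]}{k} \rightarrow [n-2k+1]$, a monochromatic edge of $K(n,k)$ can be found deterministically in time $n^{O(1)} \cdot k^{O(k)}$.
\end{theorem}

The proof consists of one counting lemma and one loop invariant. It needs no probability, no stability theorem for intersecting families, and no lower bound on the number of monochromatic edges. The only result that we quote is Lov\'asz's theorem, which Theorem~\ref{thm:main} implies. As in~\cite{HavivKneser}, it guarantees that the final exhaustive search has something to find.

A small change in the algorithm handles Schrijver graphs as well (see Section~\ref{sec:pre} for their definition).

\begin{theorem}\label{thm:schrijver}
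Given $n \geq 2k$ and oracle access to a coloring of the Schrijver graph $S(n,k)$ with $n-2k+1$ colors, a monochromatic edge can be found deterministically in time $n^{O(1)} \cdot k^{O(k)}$.
\end{theorem}

To our knowledge, the previous fixed-parameter algorithms for both problems were randomized. The algorithm for $\Agree$ in~\cite[Theorem~1.3]{HavivKneser} uses randomness only to solve a $\KneserP$ instance, so it becomes deterministic too.

\subsection{Proof Overview of Theorem~\ref{thm:main}}

If all sets of color $i$ contain an element $j$, then deleting $j$ from the ground set also deletes the color $i$, and leaves a smaller instance of the same problem. Aisenberg, Bonet, Buss, Cr\u{a}ciun, and Istrate~\cite{ABBCI18} used this descent to reduce Lov\'asz's theorem to the cases $n \leq k^4$ (see~\cite{KK21} for more on such color classes). Haviv's algorithm follows the same descent and finishes by exhaustive search. We keep this plan.

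To see that a proper coloring has suitable $i$ and $j$, the authors of~\cite{ABBCI18} note that an intersecting family with no common element has at most $k^2 \cdot \binom{n-2}{k-2}$ members, which for large $n$ is less than the average size of a color class. This count uses just one property of $\binom{[n]}{k}$: its size exceeds the number of its members through any two given elements by a factor of at least $k^2 n$. Our observation is that a very small family already has this property. There are $nk^4$ arithmetic progressions of length $k$ modulo $n$ with difference at most $k^4$, and for large $n$, fewer than $k^2$ of them pass through any two elements. We can afford to query them all. Using progressions in place of independent samples is a familiar device, known from two-point sampling~\cite{CG89}.

Unless the progressions already span a monochromatic edge, they reveal a color $i$ and an element $j$ such that every $k$-set avoiding $j$ is disjoint from a progression of color $i$. This is an exact counterpart of the probabilistic guarantee of `element elimination' in~\cite{HavivKneser}. It lets us delete $j$ and move on: if color $i$ is ever seen again, the other endpoint of a monochromatic edge has already been queried. Hence it suffices to look for an edge once, at the end, among all the queried sets.

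\subsection{Outline}

Section~\ref{sec:pre} fixes the terminology. Theorem~\ref{thm:main} is proved in Sections~\ref{sec:elimination} and~\ref{sec:algorithm}, and Section~\ref{sec:kernel} adds a comment on kernelization. Section~\ref{sec:schrijver} proves Theorem~\ref{thm:schrijver}.

\section{Preliminaries}\label{sec:pre}

We write $\binom{X}{k}$ for the family of $k$-subsets of a set $X$. An algorithm accesses a coloring $c$ only through {\em queries}, each of which names a vertex $A$ and is answered by $c(A)$. A {\em monochromatic edge} is a pair of disjoint $k$-sets of the same color, and a family {\em spans} such an edge if it contains both sets.

A set $X \subseteq [n]$ of size $m$ will be identified with $\Z_m$ by numbering its elements $0,1,\ldots,m-1$ in increasing order. A subset of $X$ is {\em stable in $X$} if, under this identification, it contains no pair $\{x,x+1\}$. The {\em Schrijver graph} $S(n,k)$ is the subgraph of $K(n,k)$ induced by the $k$-sets that are stable in $[n]$.

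\begin{theorem}[Lov\'asz~\cite{Lovasz78}]\label{thm:lovasz}
If $|X| \geq 2k$, then every coloring of $\binom{X}{k}$ with at most $|X|-2k+1$ colors has a monochromatic edge.
\end{theorem}

The following strengthening is needed only in Section~\ref{sec:schrijver}.

\begin{theorem}[Schrijver~\cite{Schrijver78}]\label{thm:stable}
If $|X| \geq 2k$, then every coloring of the $k$-sets that are stable in $X$ with at most $|X|-2k+1$ colors has a monochromatic edge.
\end{theorem}

\section{A Deterministic Algorithm for the $\KneserP$ Problem}

We first show how to choose an element to delete, and then give the algorithm.

\subsection{Element Elimination by Arithmetic Progressions}\label{sec:elimination}

Let $X \subseteq [n]$ have size $m > 2k^5$, and identify it with $\Z_m$. The {\em progressions of $X$} are the sets
\[ \{a,\ a+d,\ \ldots,\ a+(k-1)d\} \qquad \text{for } a \in \Z_m \text{ and } d \in [k^4]. \]
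Since $(k-1)d<m$, each of them is a $k$-subset of $X$. We always count progressions by their parameters $(a,d)$, so there are $mk^4$ of them.

\begin{fact}\label{fact:pairs}
Any two distinct elements $x,y \in X$ lie together in fewer than $k^2$ progressions.
\end{fact}

\begin{proof}
In such a progression, $x=a+rd$ and $y=a+sd$ for distinct $r,s \in \{0,\ldots,k-1\}$. Each of the $k(k-1)$ choices of $(r,s)$ allows at most one pair $(a,d)$. Indeed, if, say, $r<s$, then $(s-r)d$ is the unique integer in $[m-1]$ congruent to $y-x$ modulo $m$. This determines $d$, and hence $a=x-rd$.
\end{proof}

\begin{lemma}\label{lemma:elimination}
Suppose that the progressions of $X$ receive at most $m$ colors and span no monochromatic edge. Choose a color $i$ and an element $j \in X$ so as to maximize the number of progressions that have color $i$ and contain $j$. Then every $k$-subset $B$ of $X \setminus \{j\}$ is disjoint from some progression of color $i$.
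\end{lemma}

\begin{proof}
Some $k^4$ progressions share a color. Fix one of them. It intersects all of them, so one of its $k$ elements lies in at least $k^3$ of them. By the choice of $(i,j)$, there are therefore at least $k^3$ progressions of color $i$ that contain $j$. By Fact~\ref{fact:pairs}, each of the $k$ elements of $B$ lies in fewer than $k^2$ of these, so $B$ misses at least one.
\end{proof}

\subsection{The Fixed-Parameter Algorithm}\label{sec:algorithm}

\begin{algorithm}[ht]
\caption{Finding a monochromatic edge (Theorem~\ref{thm:main})}\label{alg:main}
\textbf{Input:} Integers $n \geq 2k$ and an oracle for $c : \binom{[n]}{k} \rightarrow [n-2k+1]$.\\
\textbf{Output:} Two disjoint $k$-sets of the same color.
\begin{algorithmic}[1]
\State $X \leftarrow [n]$
\While{$|X| > 2k^5$}
  \State query all progressions of $X$
  \State choose $(i,j)$ maximizing the number of them that have color $i$ and contain $j$
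  \State $X \leftarrow X \setminus \{j\}$
\EndWhile
\State query all $k$-subsets of $X$ \label{line:all}
\State \textbf{return} a monochromatic edge among all the sets queried during the run \label{line:return}
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\calQ$ be the family of all sets that Algorithm~\ref{alg:main} queries during its entire run. Suppose for contradiction that $\calQ$ spans no monochromatic edge. For $X \subseteq [n]$, put
\[ C(X) = \{ c(A) \mid A \in \calQ,\ A \subseteq X \}. \]
We claim that every set $X$ reached by the algorithm satisfies
\begin{equation}\label{eq:invariant}
|C(X)| \leq |X|-2k+1.
\end{equation}
This holds for $X=[n]$. Assume that it holds at the start of an iteration, and let $(i,j)$ be the pair chosen there. The progressions of $X$ belong to $\calQ$, so they receive at most $|X|$ colors and span no monochromatic edge. By Lemma~\ref{lemma:elimination}, every $k$-subset of $X \setminus \{j\}$ is disjoint from a member of $\calQ$ of color $i$, and therefore $i \notin C(X \setminus \{j\})$. On the other hand, $i$ is the color of a progression of $X$, so $i \in C(X)$. Thus $C(X \setminus \{j\})$ is a proper subset of $C(X)$, and~\eqref{eq:invariant} is preserved.

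The final set $X$ has size $\min(n,2k^5) \geq 2k$, and all its $k$-subsets belong to $\calQ$. By~\eqref{eq:invariant} and Theorem~\ref{thm:lovasz}, they span a monochromatic edge, a contradiction. Hence line~\ref{line:return} always succeeds.

As for the running time, there are fewer than $n$ iterations, each making at most $nk^4$ queries and taking time polynomial in $n$. Line~\ref{line:all} makes at most $(2k^5)^k$ queries. Thus $|\calQ| \leq n^2k^4+(2k^5)^k$, and comparing all pairs of members of $\calQ$ takes time $n^{O(1)} \cdot k^{O(k)}$.
\end{proof}

\subsection{Kernelization}\label{sec:kernel}

Haviv~\cite{HavivKneser} points out that his algorithm can be read as a kernelization, and the same is true here. Run only the loop of Algorithm~\ref{alg:main}, which takes polynomial time, and suppose that the sets queried so far span no monochromatic edge. The induction above, applied to these sets in place of $\calQ$, shows that Lemma~\ref{lemma:elimination} applies in every iteration and that the chosen colors are distinct. Exactly $|X|-2k+1$ colors were thus never chosen. On $\binom{X}{k}$, replace every chosen color by one fixed unchosen color. This gives a $\KneserP$ instance on at most $2k^5$ elements. A solution to it is either monochromatic under $c$, or has an endpoint whose original color was chosen. In the latter case, that endpoint forms a monochromatic edge with a queried progression.

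The corresponding number of elements is $8k^4$ in~\cite{HavivKneser} and $O(k^3)$ in~\cite{HavivJournal}. In Theorem~\ref{thm:main}, this number affects only the constant in the exponent of $k^{O(k)}$. We do not recover the cubic bound, but replacing progressions by lines lowers our threshold to $4k^4$. For $m=|X|>4k^4$, Bertrand's postulate gives a prime $q$ with $m/(2k) < q \leq m/k$, and in particular $q>k$. Identify $kq$ elements of $X$ with $[k] \times \Z_q$, and query the lines $\{(r,a+rd) \mid r \in [k]\}$ for $a,d \in \Z_q$. There are $q^2>k^2m$ lines, and two distinct elements lie together on at most one. The proof of Lemma~\ref{lemma:elimination} now gives more than $k$ lines of color $i$ through $j$, of which $B$ meets at most $k$. The rest of the analysis is the same, with at most $n^2$ queries per iteration.

\section{The $\SchrijverP$ Problem}\label{sec:schrijver}

For Schrijver graphs, we only have to make sure that every queried set is stable.

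\begin{proof}[Proof of Theorem~\ref{thm:schrijver}]
Make two changes in Algorithm~\ref{alg:main}: let the difference $d$ range over $\{2,\ldots,k^4+1\}$, and in line~\ref{line:all} query only the $k$-sets that are stable in $X$.

In every iteration, $kd \leq 2k^5<m$. The cyclic gaps of a progression are thus $d \geq 2$ and $m-(k-1)d>d$, so every progression is stable in $X$. A set that is stable in $X$ is also stable in $[n]$, because two elements of $X$ that are cyclic neighbors in $[n]$ are cyclic neighbors in $X$. Hence all queries are vertices of $S(n,k)$.

The proofs of Fact~\ref{fact:pairs} and Lemma~\ref{lemma:elimination} use only that there are $k^4$ differences, each a positive integer with $(k-1)d<m$, so both remain valid. The invariant~\eqref{eq:invariant} and the bound on the running time follow as before, and the final contradiction now comes from Theorem~\ref{thm:stable}.
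\end{proof}

\end{document}
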